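# A short proof of local asymptotic normality for the direction of a signal on high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

### Gaussian limits from a second-moment bound

**Abstract.** We revisit the test of a given modal direction for a Fisher–von Mises–Langevin sample whose dimension $p_n$ diverges at any rate and whose concentration $\kappa_n$ is unrestricted. Paindaveine and Verdebout expanded the invariant log-likelihood ratios of this problem and identified its limiting experiment in seven regimes. We give a short, self-contained proof of these results under the same assumptions. Two integrations by parts supply all the estimates on the distribution. A second-moment bound on the likelihood ratio then forces the central sequence to be asymptotically normal, so that no central limit theorem and no result on Bessel functions is needed. The argument also gives their two expansions for unspecified concentration, without the growth conditions on $p_n$ imposed there.

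## 1 Introduction

Directional data take their values in the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$. Their basic model is the Fisher–von Mises–Langevin distribution $\mathrm{FvML}_p(\theta,\kappa)$, whose density with respect to the uniform distribution is proportional to $x\mapsto\exp(\kappa x^\top\theta)$. The unit vector $\theta$ is the direction of the signal, and the concentration $\kappa>0$ measures its strength.

Consider testing $\theta=\theta_0$ from a sample $X_{n1},\dots,X_{nn}$ with mean $\bar X_n$. The Watson test [15] rejects for large values of
$$
W_n=\frac{n(p-1)\,\|(I_p-\theta_0\theta_0^\top)\bar X_n\|^2}{1-\frac1n\sum_{i=1}^n(X_{ni}^\top\theta_0)^2}.
$$
For fixed $p$, this test was studied under weak signals in [10] and under strong signals in [12]. Its validity when $p=p_n\to\infty$ was established in [9]. Paindaveine and Verdebout [11] then determined when it is optimal in high dimensions, extending the invariance approach used for uniformity testing in [2]. Their main result is a local asymptotic normality (LAN) theorem, which they derive from a second-order expansion of the invariant log-likelihood ratios. The expansion and the LAN theorem are Theorems 1 and 2 below.

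The proof in [11], the only earlier one we know of, has an analytic part and a probabilistic part. The analytic part combines three families of inequalities for Bessel functions [1, 3, 6] with long algebraic computations. The probabilistic part verifies the conditions of a martingale central limit theorem. It imports conditional-variance and fourth-moment estimates from [9] and uniform kurtosis bounds from the supplement to [2].

Our proof replaces both parts.

(a) The estimates on the FvML normalizing constant all follow from two integrations by parts and the sign of one covariance (Lemma 1).

(b) After a suitable scaling, the FvML log-likelihood ratio has exactly the Gaussian-shift form $t^\top G-\frac12\|t\|^2$, plus a nonnegative constant that vanishes when only the direction is perturbed. Averaging over rotations gives the expansion, and the sign of the constant bounds the second moment of the averaged ratio (Lemma 3). Since likelihood ratios have mean one, every weak limit of the central sequence then has a Gaussian Laplace transform (Lemma 4). For the statistics themselves, a variance computation is therefore enough (Lemma 2).

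The general tools are not new. The rotation average and its reduction to a one-dimensional integral are from [2, 11], and the decomposition of $W_n$ in Lemma 2 is from [9]. In Bessel notation, Lemma 1 consists of monotonicity and Riccati-type estimates of a classical kind [1, 13, 14]. The sub-Gaussian bound (9) is the spherical counterpart of the Kearns–Saul inequality [7], and it comes from a tangent bound in the squared argument, as in [5]. Obtaining contiguity from the second moment of a mixture is standard [4]. That contiguity turns a quadratic expansion with nonrandom information into LAN is due to Le Cam [8, Chapter 6]. Our contribution is to combine these ideas into a proof that covers all concentrations at once. No result of these papers is assumed.

Section 2.1 defines the invariant likelihood ratios. Section 2.2 states the main results, and Section 2.3 extends them to unspecified concentration. Section 3 concludes. The proofs are in the appendix.

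## 2 Invariance and local asymptotic normality

Throughout, $(p_n)$ is a sequence of integers tending to infinity, $(\kappa_n)$ is any sequence in $(0,\infty)$, and $\theta_{n0}\in\mathcal S^{p_n-1}$. We write $\mathrm P^{(n)}_{\theta,\kappa}$ for the law of $n$ independent $\mathrm{FvML}_{p_n}(\theta,\kappa)$ observations. Expectations of statistics, weak limits and the symbols $o_{\mathrm P}$, $O_{\mathrm P}$ refer to the null laws $\mathrm P^{(n)}_{\theta_{n0},\kappa_n}$.

### 2.1 Invariant likelihood ratios

The testing problem is invariant under the orthogonal matrices $O$ that fix $\theta_{n0}$. Let $dO$ be the Haar probability measure on this group. For an alternative $(\theta,\kappa^*)$, the log-likelihood ratio of a maximal invariant is
$$
\Lambda_n(\theta,\kappa^*)=\log\int\frac{d\mathrm P^{(n)}_{O\theta,\kappa^*}}{d\mathrm P^{(n)}_{\theta_{n0},\kappa_n}}\,dO. \tag{1}
$$
Indeed, (1) is an invariant function of the sample, and every bounded invariant statistic $\phi$ satisfies
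$$
\mathrm E[\phi\,e^{\Lambda_n(\theta,\kappa^*)}]=\int\mathrm E_{O\theta,\kappa^*}[\phi]\,dO=\mathrm E_{\theta,\kappa^*}[\phi].
$$
In particular, $\mathrm E[e^{\Lambda_n(\theta,\kappa^*)}]=1$. In the notation of [11], $\Lambda_n(\theta_n,\kappa_n)$ is $\Lambda^{(n)\mathrm{inv}}_{\theta_n/\theta_{n0};\kappa_n}$.

### 2.2 LAN under specified $\kappa_n$

Let $e_{n1}$ and $\tilde e_{n2}$ be the null mean and variance of $X_{n1}^\top\theta_{n0}$, and put
$$
Z_n=\frac{\sqrt n\,(\bar X_n^\top\theta_{n0}-e_{n1})}{\sqrt{\tilde e_{n2}}},
\qquad
\widetilde W_n=\frac{W_n-(p_n-1)}{\sqrt{2(p_n-1)}}.
$$
A *local alternative of rate* $\nu_n>0$ is a sequence of unit vectors $\theta_n=\theta_{n0}+\nu_n\tau_n$ with $\|\tau_n\|=O(1)$. Writing $u_n=\theta_n^\top\theta_{n0}$ and $w_n=1-\frac14\nu_n^2\|\tau_n\|^2\in[0,1]$, we have
$$
1-u_n=\tfrac12\nu_n^2\|\tau_n\|^2,\qquad 1-u_n^2=\nu_n^2\|\tau_n\|^2w_n. \tag{2}
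$$

**Theorem 1** ([11, Theorem 1]). *For any local alternative whose rate satisfies $\nu_n^2=O\big(\sqrt{p_n}/(n\kappa_ne_{n1})\big)$,*
$$
\begin{aligned}
\Lambda_n(\theta_n,\kappa_n)={}&-\frac12\sqrt n\,\kappa_n\nu_n^2\sqrt{\tilde e_{n2}}\,\|\tau_n\|^2Z_n
+\frac{n\kappa_n\nu_n^2e_{n1}}{\sqrt{2p_n}}\|\tau_n\|^2w_n\widetilde W_n\\
&-\frac18n\kappa_n\nu_n^4e_{n1}\|\tau_n\|^4
-\frac{n^2\kappa_n^2\nu_n^4e_{n1}^2}{4p_n}\|\tau_n\|^4w_n^2+o_{\mathrm P}(1).
\end{aligned}
$$

**Theorem 2** ([11, Theorem 2]). *In each regime of the table below, where $\xi\in(0,\infty)$ and $c_\xi=\frac12+\sqrt{\frac14+\xi^2}$, every local alternative of rate $\nu_n$ satisfies*
$$
\Lambda_n(\theta_n,\kappa_n)=\|\tau_n\|^2\Delta_n-\tfrac12\|\tau_n\|^4\Gamma+o_{\mathrm P}(1), \tag{3}
$$
*and $\Delta_n$ converges weakly to $\mathcal N(0,\Gamma)$.*

| | Regime | $\nu_n$ | $\Delta_n$ | $\Gamma$ |
|---|---|---|---|---|
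| (i) | $\kappa_n/p_n\to\infty$ | $p_n^{1/4}/\sqrt{n\kappa_n}$ | $\widetilde W_n/\sqrt2$ | $1/2$ |
| (ii) | $\kappa_n/p_n\to\xi$ | $\sqrt{c_\xi}\,p_n^{3/4}/(\sqrt n\kappa_n)$ | $\widetilde W_n/\sqrt2$ | $1/2$ |
| (iii) | $\kappa_n/p_n\to0$, $\sqrt n\kappa_n/p_n\to\infty$ | $p_n^{3/4}/(\sqrt n\kappa_n)$ | $\widetilde W_n/\sqrt2$ | $1/2$ |
| (iv) | $\sqrt n\kappa_n/p_n\to\xi$ | $p_n^{3/4}/(\sqrt n\kappa_n)$ | $\widetilde W_n/\sqrt2-Z_n/(2\xi)$ | $1/2+1/(4\xi^2)$ |
| (v) | $\sqrt n\kappa_n/p_n\to0$, $\sqrt n\kappa_n/\sqrt{p_n}\to\infty$ | $p_n^{1/4}/(n^{1/4}\sqrt{\kappa_n})$ | $-Z_n/2$ | $1/4$ |
| (vi) | $\sqrt n\kappa_n/\sqrt{p_n}\to\xi$ | $1$ | $-\xi Z_n/2$ | $\xi^2/4$ |
| (vii) | $\sqrt n\kappa_n/\sqrt{p_n}\to0$ | $1$ | $0$ | $0$ |

As explained in [11], rejecting for large $\Delta_n$ is thus locally asymptotically most powerful among invariant tests in regimes (i)–(vi). In regimes (i)–(iii), this is the Watson test.

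### 2.3 LAN under unspecified $\kappa_n$

In regimes (iv)–(vi), the central sequence depends on $\kappa_n$ through $Z_n$. This leads to perturbing the concentration as well, which the same lemmas allow.

**Theorem 3.** *Assume that $\kappa_n=o(p_n)$. Then $(Z_n,\widetilde W_n)$ converges weakly to $\mathcal N(0,I_2)$. Moreover, let $\theta_n\in\mathcal S^{p_n-1}$ and $\kappa_n^*>0$ be such that, with $u_n=\theta_n^\top\theta_{n0}$, the sequences*
$$
\zeta_n=\sqrt{\frac n{p_n}}\,(\kappa_n^*u_n-\kappa_n)
\qquad\text{and}\qquad
\omega_n=\frac{n\kappa_n^{*2}(1-u_n^2)}{\sqrt2\,p_n^{3/2}}
$$
*are bounded. Then*
$$
\Lambda_n(\theta_n,\kappa_n^*)=\zeta_nZ_n+\omega_n\widetilde W_n-\tfrac12(\zeta_n^2+\omega_n^2)+o_{\mathrm P}(1). \tag{4}
$$

The perturbations considered in [11] are special cases.

**Corollary 1.** *Fix $\xi>0$ and $s\in\mathbb R$ such that the concentrations below are positive, and let $(\theta_n)$ be a local alternative of the indicated rate.*

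*(A) Let $\kappa_n=\xi p_n/\sqrt n$, $\kappa_n^*=\kappa_n+s\sqrt{p_n/n}$ and $\nu_n=p_n^{3/4}/(\sqrt n\kappa_n)$. Then (4) holds with $\zeta_n$ replaced by $s-\|\tau_n\|^2/(2\xi)$ and $\omega_n$ by $\|\tau_n\|^2/\sqrt2$.*

*(B) Let $\kappa_n=\xi p_nr_n/\sqrt n$, with $r_n\to0$ and $\sqrt{p_n}\,r_n\to\infty$. Assume that $\inf_nu_n>0$, and let $\kappa_n^*=(\kappa_n+s\sqrt{p_n/n})/u_n$. Then (4) holds with $\zeta_n=s$ and with $\omega_n$ replaced by*

- *$\|\tau_n\|^2/\sqrt2$, if $p_n^{1/4}r_n/u_n\to\infty$ and $\nu_n=p_n^{3/4}/(\sqrt n\kappa_n)$;*
- *$\xi^2\|\tau_n\|^2w_n/\sqrt2$, if $p_n^{1/4}r_n/u_n\to1$ and $\nu_n=1$;*
- *$0$, if $p_n^{1/4}r_n/u_n\to0$ and $\nu_n=1$.*

Parts (A) and (B) are Theorems 3 and 4 of [11], written without matrices. They were proved there under the additional conditions $p_n=o(n^2)$ and $p_n=o(n^2r_n^{-4})$, respectively. The optimality properties of the Watson test that [11] deduces from these expansions therefore hold however fast $p_n$ grows.

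## 3 Summary and research perspectives

We obtained the four likelihood expansions of [11], together with the asymptotic normality of their central sequences, from one exact formula for the likelihood ratio. The regimes enter only at the end, through the limits of two deterministic coefficients.

The argument uses the exponential-family form of the FvML model. It does not address the non-null results for general rotationally symmetric distributions in Section 3 of [11], nor the question, raised there, of optimality in that larger model. Lemma 4 does not depend on the model, however, and may be useful for this question.

## Appendix A Technical proofs for Section 2

The proofs use four lemmas. For an integer $m\ge2$ and $S$ uniform on $\mathcal S^{m-1}$, let
$$
\psi_m(x)=\log\mathrm E[e^{xS_1}]\quad(x\ge0),\qquad a_m(x)=\psi_m'(x)/x\quad(x>0).
$$
Thus $\mathrm E[e^{v^\top S}]=e^{\psi_m(\|v\|)}$ for $v\in\mathbb R^m$, and the $\mathrm{FvML}_m(\theta,x)$ density is $y\mapsto\exp(x\,y^\top\theta-\psi_m(x))$.

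**Lemma 1.** *Let $X\sim\mathrm{FvML}_m(\theta,x)$, $U=X^\top\theta$ and $V^2=1-U^2$. With $a=a_m(x)$ and $a'=a_m'(x)$,*

*(a) $\mathrm E[U]=xa$, $\ \mathrm{Var}[U]=a+xa'$, $\ \mathrm E[V^2]=(m-1)a$ and $\ \mathrm{Var}[V^2]\le2(m-1)a^2$;*

*(b) $0<a\le1/m$ and $-2xa^2/m\le a'\le0$;*

*(c) $1\le ma+x^2a^2\le1+1/m$;*

*(d) $\psi_m(x)\le x^2/(2m)$ and*
$$
0\le\psi_m(x)-\frac{x^2}{2m}+\frac{x^4}{4m^3}\le\frac{x^2}{2m^2}+\frac{x^6}{3m^5}.
$$

**Proof of Lemma 1.** The density of $U$ on $(-1,1)$ is proportional to $(1-u^2)^{(m-3)/2}e^{xu}$. Its mean and variance are $\psi_m'=xa$ and $\psi_m''=a+xa'$. Integration by parts gives
$$
x\,\mathrm E[V^2]=(m-1)\,\mathrm E[U],\qquad x\,\mathrm E[V^4]=(m+1)\,\mathrm E[UV^2]. \tag{5}
$$
The first identity reads $(m-1)a=\mathrm E[V^2]>0$. Differentiating it in $x$ yields
$$
(m-1)a'=\mathrm{Cov}[U,V^2]=\mathrm{Cov}\big[\,|U|\tanh(x|U|),\,1-U^2\big]\le0.
$$
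Here we conditioned on $|U|$, and used that an increasing and a decreasing function of $|U|$ have nonpositive covariance. Hence $a\le a_m(0+)=\mathrm E[S_1^2]=1/m$.

The same display gives $\mathrm E[UV^2]=(m-1)(a'+xa^2)$. The second identity in (5) therefore yields
$$
0\le\mathrm{Var}[V^2]=(m-1)\big(2a^2+(m+1)a'/x\big),
$$
which completes (a) and (b).

Next, $1=\mathrm E[U^2]+\mathrm E[V^2]=ma+x^2a^2+xa'$. Since $\mathrm{Var}[U]\ge0$, we have $0\le-xa'\le a\le1/m$, and (c) follows.

The first bound in (d) follows by integrating $\psi_m'(x)\le x/m$. For the second, put $y=ma\in(0,1]$ and $z=x^2/m^2$, so that (c) reads $0\le y-1+zy^2\le1/m$. This implies $1-y\le z$, hence $0\le z(1-y^2)\le2z^2$. Adding the two double inequalities gives
$$
0\le y-1+z\le 1/m+2z^2.
$$
Multiply by $x/m$, note that $xy/m=\psi_m'(x)$, and integrate from $0$. $\square$

From now on, we drop the index $n$ and take $n$ large enough that $p\ge3$. Put $d=p-1$, $\Pi=I_p-\theta_0\theta_0^\top$ and
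$$
a=a_p(\kappa)=\frac{e_1}{\kappa},\qquad
\rho=\sqrt{\frac{\tilde e_2}{a}},\qquad
G=\sqrt{\frac na}\,(\bar X-a\kappa\theta_0),\qquad
Q=\|\Pi G\|^2.
$$
Then $\theta_0^\top G=\rho Z$, and Lemma 1(a)–(c) gives
$$
1-2\kappa^2/p^2\le\rho^2\le1,\qquad pa+\kappa^2a^2\to1. \tag{6}
$$

**Lemma 2.** *The statistics $Z$ and $\widetilde W$ are $O_{\mathrm P}(1)$, and $(Q-d)/\sqrt{2d}=\widetilde W+o_{\mathrm P}(1)$.*

**Proof of Lemma 2.** The variable $Z$ has mean zero and variance one. By rotational symmetry and Lemma 1(a), the independent vectors $Y_i=\Pi X_i/\sqrt a$ are centered, have covariance matrix $\Pi$, and satisfy $\mathrm{Var}[\|Y_i\|^2]\le2d$. Thus
$$
M:=\frac1n\sum_i\|Y_i\|^2=d+O_{\mathrm P}\big(\sqrt{d/n}\big).
$$
The products $Y_i^\top Y_j$, $i<j$, are centered and uncorrelated, each with variance $\operatorname{tr}\Pi=d$. Hence $Q-M=\frac2n\sum_{i<j}Y_i^\top Y_j=O_{\mathrm P}(\sqrt d)$. Since $W=dQ/M$, we have
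$$
\widetilde W=\frac dM\cdot\frac{Q-M}{\sqrt{2d}},
$$
and the remaining claims follow. $\square$

To an alternative $(\theta,\kappa^*)$, possibly depending on $n$, associate
$$
t=\sqrt{na}\,(\kappa^*\theta-\kappa\theta_0),\qquad
h=\theta_0^\top t,\qquad
b=\frac{\|\Pi t\|^2}{\sqrt{2d}},
$$
and
$$
\varepsilon=n\Big(\frac a2(\kappa^{*2}-\kappa^2)-\psi_p(\kappa^*)+\psi_p(\kappa)\Big)
=n\int_\kappa^{\kappa^*}x\,\big(a_p(\kappa)-a_p(x)\big)\,dx. \tag{7}
$$
Since $a_p$ is nonincreasing, $\varepsilon\ge0$. If $\kappa^*=\kappa$, then $\varepsilon=0$.

**Lemma 3.** *Let $\Lambda=\Lambda(\theta,\kappa^*)$.*

*(a) If $b=O(1)$, then $\Lambda=h\rho Z+b\widetilde W-\frac12(h^2+b^2)+\varepsilon+o_{\mathrm P}(1)$.*

*(b) In all cases, $\mathrm E[e^{2\Lambda}]\le\exp(h^2+b^2+2\varepsilon)$.*

**Proof of Lemma 3.** By the definitions of $t$, $G$ and $\varepsilon$,
$$
\log\frac{d\mathrm P_{\theta,\kappa^*}}{d\mathrm P_{\theta_0,\kappa}}
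=n(\kappa^*\theta-\kappa\theta_0)^\top\bar X-n\big(\psi_p(\kappa^*)-\psi_p(\kappa)\big)
=t^\top G-\tfrac12\|t\|^2+\varepsilon. \tag{8}
$$
Every vector of $\mathbb R^p$ occurs as $t$ for some $\theta$ and some $\kappa^*\ge0$, where $\kappa^*=0$ stands for the uniform distribution. As likelihood ratios have mean one and $\varepsilon\ge0$, it follows that
$$
\mathrm E[e^{v^\top G}]\le e^{\|v\|^2/2}\qquad\text{for all }v\in\mathbb R^p. \tag{9}
$$
Replacing $\theta$ by $O\theta$ replaces $t$ by $Ot$ and leaves $\varepsilon$ unchanged. Therefore, (1) and (8) give
$$
e^{\Lambda}=e^{\varepsilon-\|t\|^2/2}\int e^{(Ot)^\top G}\,dO. \tag{10}
$$
Here $Ot=h\theta_0+O\Pi t$, and $O\Pi t$ is uniform on the sphere of radius $\|\Pi t\|$ in the $d$-dimensional space $\theta_0^\perp$.

(a) With $R=\|\Pi t\|\,\|\Pi G\|$, formula (10) becomes
$$
\Lambda=h\rho Z-\frac{h^2}2+\varepsilon+\psi_d(R)-\frac{bd}{\sqrt{2d}}.
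$$
By Lemma 2, $Q/d=1+o_{\mathrm P}(1)$, so that $R^2=\sqrt{2d}\,bQ=O_{\mathrm P}(d^{3/2})$. Lemmas 1(d) and 2 then yield
$$
\psi_d(R)-\frac{bd}{\sqrt{2d}}
=b\,\frac{Q-d}{\sqrt{2d}}-\frac{b^2Q^2}{2d^2}+O_{\mathrm P}(d^{-1/2})
=b\widetilde W-\frac{b^2}2+o_{\mathrm P}(1).
$$

(b) Square (10) and apply (9) to $v=O_1t+O_2t$. This gives
$$
\mathrm E[e^{2\Lambda}]\le e^{2\varepsilon}\iint e^{(O_1t)^\top O_2t}\,dO_1\,dO_2
=\exp\big(2\varepsilon+h^2+\psi_d(\|\Pi t\|^2)\big).
$$
By Lemma 1(d), $\psi_d(\|\Pi t\|^2)\le\|\Pi t\|^4/(2d)=b^2$. $\square$

The last lemma is the form of Le Cam's observation that we need.

**Lemma 4.** *Let $(D_n)$ be a tight sequence of random $k$-vectors, $\Sigma$ a covariance matrix, and $\mathcal U\subset\mathbb R^k$ a nonempty open set. Assume that, for each $v\in\mathcal U$, there are random variables*
$$
L_n=v^\top D_n-\tfrac12v^\top\Sigma v+o_{\mathrm P}(1)
$$
*with $\mathrm E[e^{L_n}]=1$ and $\mathrm E[e^{2L_n}]=O(1)$. Then $D_n$ converges weakly to $\mathcal N(0,\Sigma)$.*

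**Proof of Lemma 4.** Let $D$ be the weak limit of a subsequence of $(D_n)$, and let $v\in\mathcal U$. Along this subsequence, $e^{L_n}$ converges weakly to $\exp(v^\top D-\frac12v^\top\Sigma v)$. Being bounded in $L^2$, the sequence $(e^{L_n})$ is uniformly integrable, so its limit has mean one. Thus $\mathrm E[e^{v^\top D}]=e^{v^\top\Sigma v/2}$ on $\mathcal U$. A distribution is determined by its Laplace transform on any nonempty open set where that transform is finite. Hence every subsequential limit is $\mathcal N(0,\Sigma)$, and tightness gives the result. $\square$

**Proof of Theorem 1.** Put
$$
N=n\kappa e_1=na\kappa^2,\qquad \lambda=\frac{\sqrt N\,\nu^2}{2},\qquad \mu=\frac{N\nu^2}{\sqrt{2p}}.
$$
Here $\kappa^*=\kappa$, so that (2) gives
$$
\varepsilon=0,\qquad h=-\lambda\|\tau\|^2,\qquad b=\sqrt{p/d}\;\mu\,w\|\tau\|^2. \tag{11}
$$
The assumption on $\nu$ says that $\mu=O(1)$, so Lemma 3(a) applies. Since $\widetilde W=O_{\mathrm P}(1)$, replacing $\sqrt{p/d}$ by $1$ changes the expansion by $o_{\mathrm P}(1)$. As $\sqrt N\rho=\sqrt n\,\kappa\sqrt{\tilde e_2}$, this is the stated formula. $\square$

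**Proof of Theorem 2.** We first read the size of $N$ from (6).

- If $\kappa/p\to\infty$, then $pa=pe_1/\kappa\to0$. Hence $\kappa a\to1$ and $N\sim n\kappa$.
- If $\kappa/p\to\ell\in[0,\infty)$, then $pa$ tends to the positive root $1/c_\ell$ of $y+\ell^2y^2=1$, where $c_0=1$. Hence $N\sim n\kappa^2/(c_\ell\,p)$.

Substituting the rates of the theorem gives the following limits $\lambda_\infty$ and $\mu_\infty$ of $\lambda$ and $\mu$.

| Regime | $N$ | $\nu^2$ | $\lambda_\infty$ | $\mu_\infty$ |
|---|---|---|---|---|
| (i)–(iii) | $N/p\to\infty$ | $\sim\sqrt p/N$ | $0$ | $1/\sqrt2$ |
| (iv) | $N/p\to\xi^2$ | $\sim\sqrt p/N$ | $1/(2\xi)$ | $1/\sqrt2$ |
| (v) | $N/p\to0$, $N\to\infty$ | $\sim1/\sqrt N$ | $1/2$ | $0$ |
| (vi) | $N\to\xi^2$ | $1$ | $\xi/2$ | $0$ |
| (vii) | $N\to0$ | $1$ | $0$ | $0$ |

Both $\rho$ and $w$ lie in $[0,1]$. When $\lambda_\infty\ne0$, we have $\kappa=o(p)$, so $\rho\to1$ by (6). When $\mu_\infty\ne0$, we have $\nu\to0$, so $w\to1$. Lemma 3(a), (11) and the tightness in Lemma 2 therefore give (3), with
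$$
\Delta=\mu_\infty\widetilde W-\lambda_\infty Z,\qquad\Gamma=\lambda_\infty^2+\mu_\infty^2.
$$
These are the values in the theorem.

It remains to prove asymptotic normality. Fix $v\in(0,1)$. As $\nu\le1$ for large $n$, there is a local alternative with $\|\tau\|^2=v$. Its log-likelihood ratio is $\Lambda=v\Delta-\frac12v^2\Gamma+o_{\mathrm P}(1)$, and $\mathrm E[e^\Lambda]=1$. By (11), $h$ and $b$ are bounded and $\varepsilon=0$, so Lemma 3(b) gives $\mathrm E[e^{2\Lambda}]=O(1)$. Since $\Delta$ is tight, Lemma 4 applies with $\mathcal U=(0,1)$. $\square$

This completes the proof of the main results. We turn to those of Section 2.3.

**Proof of Theorem 3.** Since $\kappa=o(p)$, (6) gives $\rho\to1$ and $pa\to1$. Hence
$$
h=\sqrt{pa}\,\zeta=\zeta+o(1),\qquad b=pa\sqrt{p/d}\;\omega=\omega+o(1).
$$
By Lemma 1(b), $|a_p'(x)|\le2x/p^3$, so that $|a_p(x)-a_p(\kappa)|\le|x^2-\kappa^2|/p^3$. Insert this in (7), and write $\kappa^{*2}=(\kappa+\zeta\sqrt{p/n})^2+\sqrt2\,p^{3/2}\omega/n$. We obtain
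$$
0\le\varepsilon\le\frac{n(\kappa^{*2}-\kappa^2)^2}{4p^3}
=\frac14\Big(\frac{2\kappa\zeta}{p}+\frac{\zeta^2}{\sqrt{np}}+\frac{\sqrt2\,\omega}{\sqrt n}\Big)^2\to0.
$$
Lemmas 2 and 3 now give (4), as well as $\mathrm E[e^{2\Lambda}]=O(1)$.

Every fixed $(\zeta,\omega)\in\mathbb R\times(0,\infty)$ is attained for each $n$, because $\zeta$ prescribes the component of $\kappa^*\theta$ along $\theta_0$ and $\omega$ prescribes the length of its orthogonal component. Lemma 4 thus applies to $(Z,\widetilde W)$, with $\Sigma=I_2$. $\square$

**Proof of Corollary 1.** By (2), $\omega=K\,w\|\tau\|^2/\sqrt2$, where $K=n\kappa^{*2}\nu^2/p^{3/2}$. In both parts, $\kappa=o(p)$ and $\sqrt{p/n}=o(\kappa)$.

(A) Here $\nu^2=1/(\xi^2\sqrt p)\to0$, so $w\to1$. Also $K=(\kappa^*/\kappa)^2\to1$, and
$$
\zeta=s-\tfrac12(\xi\sqrt p+s)\,\nu^2\|\tau\|^2=s-\|\tau\|^2/(2\xi)+o(1).
$$

(B) Here $\zeta=s$ and $K\sim\xi^2\nu^2(p^{1/4}r/u)^2$. Thus $K\to\xi^2$ in the second case and $K\to0$ in the third. In the first case, $\inf u>0$ implies that $\nu^2=1/(\xi^2\sqrt p\,r^2)\to0$, so that $u$, $w$ and $K$ all tend to $1$.

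In each case, the result follows from Theorem 3. $\square$
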